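\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inv}{^{-1}}
\newcommand{\calE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Endotrivial complexes via orbit sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite group $G$ and a field $k$ of prime characteristic $p$. Miller proved that an endotrivial complex of $p$-permutation $kG$-modules is determined up to homotopy by its h-marks and a character $G\to k^\times$. We give a short, self-contained proof. Over a $p$-group, an orbit sum in the top degree of a complex either yields homology in a Brauer quotient or points to an invertible block of the differential, which Gaussian elimination removes. This observation replaces the splitting criterion for $p$-permutation modules used in earlier proofs. We also recover Miller's theorems on splendid autoequivalences and Frobenius stability.
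\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ and a field $k$ of prime characteristic $p$. A bounded complex $C$ of $p$-permutation $kG$-modules is \textit{endotrivial} if $C^*\otimes_k C$ is homotopy equivalent to $k[0]$. Miller introduced these complexes in \cite{Mi23}, together with the group $\calE_k(G)$ that their homotopy classes form under $\otimes_k$. For each $p$-subgroup $P$, the Brauer quotient $C(P)$ has homology in a single degree $h_C(P)$, called the \textit{h-mark} of $C$ at $P$. The central result of that paper, \cite[Theorem 1.2]{Mi23}, says that these integers are nearly a complete invariant.

\begin{theorem}\label{main}
The assignment $[C]\mapsto h_C$ gives an exact sequence of abelian groups
\[
0\to \Hom(G,k^\times)\xrightarrow{\ \omega\mapsto k_\omega[0]\ }\calE_k(G)\xrightarrow{\ h\ }\Bigg(\prod_{P\in s_p(G)}\Z\Bigg)^G .
\]
Hence $\calE_k(G)$ is finitely generated, of rank at most the number of conjugacy classes of $p$-subgroups of $G$. Two endotrivial complexes are homotopy equivalent exactly when their h-marks agree and their homology modules are isomorphic in every degree.
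\end{theorem}

The image of $h$ was later determined in \cite{Mi24}; see \cite[Section 3]{GM26} for a recent account, including other coefficient rings. Our subject is the proof of Theorem \ref{main}, where the difficulty is to show that a complex with vanishing h-marks collapses to one term.

The closest earlier arguments are those of Miller \cite[Theorem 3.6]{Mi23} and of Bonnaf\'e, Dat and Rouquier \cite[Lemma A.3]{BDR17}. Both take a minimal representative and remove its extreme terms. For this they invoke a criterion going back to Bouc \cite{Bo98} (see \cite[Proposition 5.8.11]{Li18}): a map of $p$-permutation modules is split surjective if all its Brauer quotients are surjective. Written out, that route climbs from Brauer quotients to fixed points by induction over subgroups, and then lifts a basis to obtain a section. It also needs to know that the remaining summand is again a $p$-permutation module, which one gets from the Krull--Schmidt theorem. The related conservativity theorem of Balmer and Gallauer \cite{BG22} is proved within tensor-triangular geometry.

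We keep the minimal representative, but cancel one orbit instead of splitting a whole differential. Suppose $G$ is a $p$-group, and let $x$ be any element of a permutation basis in the top degree, with stabilizer $P$. If the orbit sum of $x$ is not a cycle in $C(P)$, then its boundary involves a basis element $y$ fixed by $P$. The block $k[Gx]\to k[Gy]$ of the differential is then injective, because it is nonzero on the only fixed line. It is bijective, because $Gy$ is no larger than $Gx$. So both orbits can be deleted.

Each step thus consults one coefficient in one Brauer quotient, and what remains has an evident permutation basis. The proof of Theorem \ref{main} uses no splitting criterion, no induction over subgroups, no Krull--Schmidt theorem, and no vertices or sources. From modular representation theory it takes only the fact that a $p$-group fixes a nonzero vector in every nonzero module.

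Our contribution is this step, Lemma \ref{orbit}. The surrounding tools are standard, and we include their proofs. They are the basis description of the Brauer quotient \cite{Br85}, Gaussian elimination for complexes (see \cite{BN07}), and averaging over a Sylow subgroup. Benson and Carlson \cite{BeC21} also combine averaging with the absence of invertible blocks in a minimal complex, in a cohomological argument for a different theorem.

For completeness we prove the other two headline results, \cite[Theorems 1.1 and 1.3]{Mi23}. Here we only streamline Miller's arguments.

\begin{theorem}\label{splendid}
If $C$ is endotrivial, then the complex of $(kG,kG)$-bimodules $\Ind_{\Delta G}^{G\times G}C$ is a splendid Rickard autoequivalence of $kG$.
\end{theorem}

The last statement concerns the Lefschetz invariant $\Lambda(C)$ and the map $\beta_G$ of Boltje and Carman \cite{BC23}, both recalled in Section \ref{sec:frob}.

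\begin{theorem}\label{frobenius}
Let $C$ be endotrivial, and write $\beta_G(\Lambda(C))=(\epsilon_P\cdot\rho_P)_{P\in s_p(G)}$. Then $\rho_P(g)\rho_1(g)\inv\in\mathbb{F}_p^\times$ for all $P\in s_p(G)$ and $g\in N_G(P)$. In particular, if $\rho_1$ is trivial, every $\rho_P$ takes values in $\mathbb{F}_p^\times$.
\end{theorem}

Section \ref{sec:prelim} collects the standard tools, and Section \ref{sec:marks} proves Theorem \ref{main}. Sections \ref{sec:splendid} and \ref{sec:frob} prove Theorems \ref{splendid} and \ref{frobenius}.

\textbf{Notation:} The field $k$ need not be perfect or large. Modules are finite-dimensional, complexes are bounded, differentials $d$ have degree $-1$, and $\simeq$ is homotopy equivalence. We write $\otimes$ for $\otimes_k$ with the diagonal action, $(-)^*$ for the $k$-dual, and $M[0]$ for the module $M$ placed in degree $0$. The one-dimensional module with character $\omega$ is $k_\omega$. The set of $p$-subgroups of $G$ is $s_p(G)$, on which $G$ acts by conjugation.

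\section{Preliminaries}\label{sec:prelim}

\subsection{The Brauer construction in a permutation basis}

\begin{definition}
A $kG$-module $M$ is a \textit{$p$-permutation module} if each $P\in s_p(G)$ permutes some basis of $M$. Its \textit{Brauer quotient} at $P$ is the $k[N_G(P)/P]$-module
\[
M(P)=M^P\Big/\sum_{Q<P}\tr_Q^P(M^Q),\qquad\text{where }\ \tr_Q^P(m)=\sum_{g\in[P/Q]}gm .
\]
\end{definition}

The functor $M\mapsto M(P)$ is additive, so it extends to complexes and preserves homotopy equivalences. As a vector space, $M(P)$ depends only on the action of $P$.

\begin{lemma}\label{brauer}
Let $P\in s_p(G)$.
\begin{enumerate}
\item If $P$ permutes a basis $X$ of $M$, then discarding the coordinates outside $X^P$ identifies $M(P)$ with $k[X^P]$.
\item For complexes $C,D$ of $p$-permutation modules, there are isomorphisms of complexes of vector spaces $(C\otimes D)(P)\cong C(P)\otimes D(P)$ and $C^*(P)\cong C(P)^*$.
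\end{enumerate}
\end{lemma}

\begin{proof}
For $Q<P$ and $m\in M^Q$, the coefficient of $x\in X^P$ in $\tr_Q^P(m)$ is a multiple of $[P:Q]$, so it is zero. Conversely, an element of $M^P$ supported outside $X^P$ is a combination of orbit sums $\tr_{P_x}^P(x)$ with proper stabilizers $P_x$. This proves (a).

By (a), the matrix of a differential of $C(P)$ is the submatrix of that of $C$ on the $P$-fixed rows and columns. Passing to this submatrix commutes with transposition. It also commutes with Kronecker products, since $(X\times Y)^P=X^P\times Y^P$. This proves (b).
\end{proof}

\subsection{Chain complexes}

\begin{lemma}[Gaussian elimination]\label{gauss}
Let $C$ be a complex of $kG$-modules with $C_n=A\oplus A'$ and $C_{n-1}=B\oplus B'$. Suppose the block $\varphi\colon A\to B$ of $d$ is an isomorphism. Then $C$ is homotopy equivalent to a complex with $A'$ in degree $n$, $B'$ in degree $n-1$, and the same terms as $C$ elsewhere.
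\end{lemma}

\begin{proof}
Let $s\colon C\to C$ be $\varphi\inv$ on $B$, and zero on $B'$ and in all other degrees. Then $sds=s$ and $s^2=0$, so the null-homotopic chain map $e=ds+sd$ is idempotent. Hence $C\simeq(1-e)C\cong C/eC$. Finally, $eC=A\oplus dA$ and $C_{n-1}=dA\oplus B'$.
\end{proof}

\begin{lemma}[Averaging]\label{average}
Let $C$ be a complex of $kG$-modules and $S$ a Sylow $p$-subgroup of $G$. If $\Res^G_SC$ is homotopy equivalent to a complex with zero differential, then $C$ is homotopy equivalent to its homology, with zero differential.
\end{lemma}

\begin{proof}
By hypothesis there is a $kS$-linear homotopy $s$ such that $1-ds-sd$ factors through a complex with zero differential. Composing with $d$ gives $dsd=d$. The $kG$-linear map $t=[G:S]\inv\sum_{g\in[G/S]}gsg\inv$ then satisfies $dtd=d$ too. Put $Z=\ker d$ and $B=\im d$. The idempotents $td$ and $dt$ give decompositions $C=Z\oplus tB$ and $Z=H\oplus B$. Since $d$ maps $tB$ isomorphically onto $B$, the summand $tB\oplus B$ is contractible, and $C\simeq H$.
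\end{proof}

\section{Orbit sums and h-marks}\label{sec:marks}

We begin with the existence and additivity of h-marks, argued as in \cite{Mi23}.

\begin{prop}\label{marks}
If $C$ is endotrivial and $P\in s_p(G)$, then the total homology of $C(P)$ is one-dimensional. Its degree $h_C(P)$ depends only on the homotopy class of $C$ and the conjugacy class of $P$. Moreover, $h_{C\otimes D}=h_C+h_D$ for endotrivial $C$ and $D$.
\end{prop}

\begin{proof}
Lemma \ref{brauer}(b) gives $C^*(P)\otimes C(P)\simeq k[0]$. Over a field, the homology of a tensor product is the tensor product of the homologies, so dimensions multiply and degrees add. This gives the first and last claims. Homotopy invariance is clear, and multiplication by $g\in G$ induces a $k$-linear isomorphism of complexes $C(P)\cong C(gPg\inv)$.
\end{proof}

\begin{definition}
A complex $C$ of permutation $kG$-modules is \textit{minimal} if $\sum_i\dim_kC_i$ is least among all complexes of permutation modules homotopy equivalent to $C$.
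\end{definition}

Every complex of permutation modules is homotopy equivalent to a minimal one. The dual of a minimal complex is minimal, since duality is an involution preserving permutation modules, dimensions and homotopy equivalences. The next lemma is the key step.

\begin{lemma}\label{orbit}
Let $G$ be a $p$-group and $C$ a nonzero minimal complex of permutation $kG$-modules, with top degree $n$. If $P$ is the stabilizer of an element $x$ of a permutation basis of $C_n$, then $H_n(C(P))\neq0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of the orbit $Gx$. Its coefficient at $x$ is $1$, so its image in $C_n(P)$ is nonzero by Lemma \ref{brauer}(a). As $C_{n+1}=0$, it suffices to show that this image is a cycle.

Suppose it is not, and fix a permutation basis $Y$ of $C_{n-1}$. By Lemma \ref{brauer}(a), $d\sigma$ has a nonzero coefficient at some $y\in Y^P$. So the block
\[
\varphi\colon k[Gx]\to k[Gy]
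\]
of $d$ satisfies $\varphi(\sigma)\neq0$. The $G$-fixed vectors of $k[Gx]$ are the multiples of $\sigma$, so $\ker\varphi$ has no nonzero fixed vector. As $G$ is a $p$-group, $\ker\varphi=0$. Since $P$ fixes $y$, we have $|Gy|\leq[G:P]=|Gx|$, and therefore $\varphi$ is bijective. Lemma \ref{gauss} now deletes the orbits $Gx$ and $Gy$ from the two bases, contradicting minimality.
\end{proof}

We return to an arbitrary finite group $G$. The following statement is \cite[Lemma A.3]{BDR17}; we deduce it from Lemma \ref{orbit}.

\begin{theorem}\label{collapse}
Let $C$ be a complex of $p$-permutation $kG$-modules with $H_i(C(P))=0$ for all $i\neq0$ and all $P\in s_p(G)$. Then $C\simeq H_0(C)[0]$.
\end{theorem}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup, and choose a minimal complex $D$ of permutation $kS$-modules with $D\simeq\Res^G_SC$. For $P\leq S$, both $D(P)$ and $D^*(P)\cong D(P)^*$ have homology only in degree $0$. By Lemma \ref{orbit}, neither $D$ nor $D^*$ has a nonzero term in positive degree. So $D$ is concentrated in degree $0$, and Lemma \ref{average} applies.
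\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{marks}, $h$ is a homomorphism with the stated target. Every $p$-subgroup acts trivially on $k_\omega$, so $k_\omega[0]$ is endotrivial with zero h-marks, and its homology determines $\omega$. Conversely, if $h_C=0$, then $C\simeq H_0(C)[0]$ by Theorem \ref{collapse}. The module $H_0(C)$ is one-dimensional by Proposition \ref{marks} with $P=1$. Hence the sequence is exact.

The group $\Hom(G,k^\times)$ is finite, and the target of $h$ is free abelian on the conjugacy classes of $p$-subgroups. This gives finite generation and the bound on the rank.

Finally, if $h_C=h_D$, then $D\simeq k_\omega\otimes C$ for some $\omega$. With $n=h_C(1)$, we get $H_n(D)\cong k_\omega\otimes H_n(C)$. These modules are one-dimensional, so $H_n(D)\cong H_n(C)$ forces $\omega=1$ and $D\simeq C$. The converse is clear.
\end{proof}

\begin{remark}
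Lemma \ref{orbit} also applies when the h-marks do not vanish. For a minimal endotrivial complex $C$ over a $p$-group, applying it to $C$ and $C^*$ shows that the top and bottom degrees of $C$ are exactly $\max h_C$ and $\min h_C$.
\end{remark}

\section{Diagonal induction gives splendid autoequivalences}\label{sec:splendid}

\begin{definition}
Following \cite{Ri96} and \cite{Mi23}, a complex $\Gamma$ of $(kG,kG)$-bimodules is a \textit{splendid Rickard autoequivalence} if the following hold.
\begin{enumerate}
\item $\Gamma\otimes_{kG}\Gamma^*\simeq kG\simeq\Gamma^*\otimes_{kG}\Gamma$, where the action on a dual is $(afb)(v)=f(bva)$.
\item The terms of $\Gamma$ are $p$-permutation $k[G\times G]$-modules whose indecomposable summands have twisted diagonal vertices, that is, vertices meeting $G\times1$ and $1\times G$ trivially.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{splendid}]
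For a $kG$-module $M$, let $I(M)$ be $M\otimes kG$ with the bimodule structure $a(m\otimes g)b=am\otimes agb$. The group $G\times G$ permutes the subspaces $M\otimes g$ transitively, and the stabilizer $\Delta G$ of $M\otimes1$ acts on it as $G$ acts on $M$. So $I$ is the functor $\Ind_{\Delta G}^{G\times G}$, and $I(k)=kG$.

For a $kG$-module $V$, the map $(m\otimes g)\otimes v\mapsto m\otimes gv$ is a natural isomorphism $I(M)\otimes_{kG}V\cong M\otimes V$. Taking $V=I(N)$ gives a natural isomorphism of bimodules $I(M)\otimes_{kG}I(N)\cong I(M\otimes N)$, as in \cite[Corollary 2.4.13]{Li18}. Next,
\[
\langle f\otimes g,\ m\otimes h\rangle=\delta_{gh,1}\,f(gm)
\]
defines a natural perfect pairing of $I(M^*)$ with $I(M)$. For $u=f\otimes g$ and $v=m\otimes h$, both $\langle aub,v\rangle$ and $\langle u,bva\rangle$ equal $\delta_{gbha,1}\,f(gbm)$. Hence $I(M^*)\cong I(M)^*$ naturally as bimodules. Therefore
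\[
I(C)\otimes_{kG}I(C)^*\cong I(C\otimes C^*)\simeq kG,
\]
and likewise in the other order. This is (a).

Let $S$ be a Sylow $p$-subgroup. Each $C_i$ is a summand of $\Ind_S^G\Res_S^GC_i$, which is a sum of modules $k[G/Q]$ with $Q\leq S$. So $I(C_i)$ is a summand of a sum of modules $k[(G\times G)/\Delta Q]$. It is therefore a $p$-permutation module, and the vertices of its indecomposable summands are conjugate to subgroups of $\Delta S$. This is (b).
\end{proof}

\section{Local characters are Frobenius-stable}\label{sec:frob}

The \textit{Lefschetz invariant} of an endotrivial complex is the orthogonal unit $u=\Lambda(C)=\sum_i(-1)^i[C_i]$ of the trivial source ring. Its image $\beta_G(u)=(\epsilon_P\cdot\rho_P)_P$ consists of signs $\epsilon_P$ and characters $\rho_P\colon N_G(P)/P\to k^\times$. They are characterized by the equation $[u(P)]=\epsilon_P[k_{\rho_P}]$ in the Grothendieck group of $k[N_G(P)/P]$-modules with respect to short exact sequences; see \cite{BC23} and \cite[Section 4]{Mi23}. In that group, the alternating sum of the terms of $C(P)$ equals the alternating sum of its homology. So $\rho_P$ is the character of the one-dimensional module $H_{h_C(P)}(C(P))$.

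The idea of comparing $C$ with its Frobenius twist is from \cite[Section 7]{Mi23}, where $k$ is assumed perfect. Forming the twist by extension of scalars avoids that assumption.

\begin{proof}[Proof of Theorem \ref{frobenius}]
Since $(k_\omega\otimes C)(P)\cong k_\omega\otimes C(P)$, we may tensor $C$ with $k_{\rho_1}^*$ and assume $\rho_1=1$. Let $C'$ be obtained from $C$ by extension of scalars along the field embedding $k\to k$, $\lambda\mapsto\lambda^p$. Extension of scalars is exact, preserves permutation bases, and commutes with tensor products, duals, fixed points and traces. So $C'$ is endotrivial, $h_{C'}=h_C$, and the homology of $C'(P)$ has character $\rho_P^p$. As $\rho_1^p=\rho_1$, Theorem \ref{main} gives $C'\simeq C$. Hence $\rho_P^p=\rho_P$ for every $P$, which means that $\rho_P$ takes values in $\mathbb{F}_p^\times$.
\end{proof}

\end{document}
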